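# Optimal Measurement and Decoding of Matrix Product States by Polynomial-Size Quantum Circuits

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider a receiver that holds part of every site of a matrix product state of length $N$ and bond dimension $D$. The receiver's state is mixed and typically has exponential rank. We show that the optimal (Helstrom) measurement and the optimal (Uhlmann) transformation between two such states can be performed, to within $\delta$ of optimality, by quantum circuits of size $N^{O(\log D)}\delta^{-O(1)}$. This is polynomial for every fixed $D$, and requires no assumption of stationarity, commutativity or decay of correlations. The same bound holds for estimating fidelity, trace distance and von Neumann entropy, and for near-optimal decoding of quantum convolutional codes under arbitrary finite-memory noise. Our method resembles an idea from the analysis of coset GF($q$) LDPC codes: after symmetrization, a high-dimensional message is governed by a single scalar. As an application, we obtain coset GF($q$) codes for forgetful channels with quantum memory, whose length and complexity are polynomial in the inverse gap to the Holevo information rate.

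## I. Introduction

Helstrom [1] and Uhlmann [2] determined the best that a quantum receiver can do in two basic tasks. The first is to distinguish two mixed states. The second is to convert one bipartite pure state into another by acting on one side. Both optima are defined by decomposing an exponentially large matrix, and both are believed to be intractable in general. Watrous [3] showed that deciding whether two efficiently preparable states are close or far is complete for quantum statistical zero knowledge. Bostanci *et al.* [4] related the complexity of Uhlmann transformations to channel decoding and to the breaking of quantum commitments.

In the classical setting, finite memory makes optimal detection easy, since the forward recursion on a trellis computes every likelihood [5], [6]. The quantum counterpart of a trellis is a matrix product state (MPS), each site of which is divided between the receiver and an environment [7], [8]. This model includes hidden Markov sources, convolutional codes over noisy quantum channels, and noisy one-dimensional circuits of constant depth. The problem we address is whether finite memory also makes the optimal *quantum* receiver efficient.

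Several special cases are known. Ollivier and Tillich [9] decoded a quantum convolutional code under Pauli noise, where the inference is classical. Hauru and Vidal [10] computed MPS fidelities for contiguous regions, where the rank is bounded. Renes [11] introduced belief propagation with quantum messages, and Piveteau and Renes [12] extended it to optimal decoding of trellis codes over pure-state channels. For mixed outputs, Brandsen *et al.* [13] proposed a local rule, which is suboptimal in general. To the best of our knowledge, no polynomial-size construction was known for general MPS of a fixed bond dimension. In this paper we give one.

The difficulty is that a message along the trellis is now a family of noncommuting operators, whose eigenvalues range over exponentially different scales. Bennatan and Burshtein [14] met a related difficulty with nonbinary LDPC codes, whose message densities are too large to store. They averaged over a random coset and over random edge labels, and showed that one scalar then governs the message: exactly in their stability condition, and approximately in their EXIT charts.

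Our treatment of operator-valued messages resembles this idea. Averaging over a random shift of the memory yields one density operator that dominates the whole message. From it we extract an integer *exponent*, held coherently in a register. Our main technical result is that this exponent can be updated at a bounded multiplicative cost whenever two blocks are merged, with no loss of information. We then write the entire recursion as one well-conditioned linear system. In the application to channel coding, the random cosets, labels and quantization mappings of [14] are used in their original form.

Section II fixes notation, and Section III defines the model and states the main results. The exponent is constructed in Section IV and turned into a circuit in Section V. Section VI treats codes for channels with memory. Section VII compares our results with other methods, and Section VIII lists some open questions. The proofs are collected in the appendices.

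## II. Notation

### A. General Notation

The operator, trace and Hilbert–Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. For positive operators we write $F(\rho,\sigma)\triangleq\|\sqrt\rho\sqrt\sigma\|_1$ and $\mathrm{Ent}(\rho)\triangleq-\mathrm{Tr}\,\rho\ln\rho$. We use the following standard facts [15], [16].

- $F$ is multiplicative under tensor products, additive over direct sums and subadditive in each argument.
- $\mathrm{Tr}(\rho+\sigma)-\|\rho-\sigma\|_1\le2F(\rho,\sigma)$.
- On states, $\sqrt{1-F^2}$ is a metric. It does not increase under channels and is at least $\frac12\|\rho-\sigma\|_1$.

We also use the Fannes and Alicki–Fannes continuity bounds for entropy [15].

### B. Circuits and Block Encodings

Circuits consist of one- and two-qubit gates and may use ancillas. Input matrices are assumed to be available to any required precision. A *block encoding* of $T$ with normalization $\alpha$ is a circuit whose block at ancilla value zero is $T/\alpha$. We rely on three results of Gilyén *et al.* [17].

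1. Sums and products of block-encoded operators have block encodings that use each operand once. The normalizations add and multiply, respectively.
2. If $\|T^{-1}\|\le\kappa$, then $T^{-1}$ has a block encoding with error $\epsilon$ and normalization $O(\kappa)$ that uses $\mathrm{poly}(\alpha,\kappa,1/\epsilon)$ calls.
3. If $T$ is Hermitian, then $e^{\mathrm iT}$ can be implemented to error $\epsilon$ with $\mathrm{poly}(\alpha,1/\epsilon)$ calls.

## III. Matrix Product States and Networks Defined

### A. Matrix Product States

*Definition 1:* An *MPS* of length $N\ge2$ and dimension $D\ge2$ is given by $N$ isometries from a memory $\mathbb C^D$ to $\mathbb C^D\otimes A_i\otimes B_i$, where $\dim A_i,\dim B_i\le D$. Applied in order to $|0\rangle$, they are required to produce $|0\rangle\otimes|\psi\rangle$. The state $\psi$ lives on $A=\bigotimes A_i$ and $B=\bigotimes B_i$.

Every normalized open-boundary MPS can be put in this form without increasing its bond dimension [8].

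*Theorem 1:* Let $\psi_0,\psi_1$ be MPS of length $N$ and dimension $D$, with marginals $\rho_i^A$ and $\rho_i^B$, and let $0<\delta<1/2$. Each of the following has a circuit of size $N^{O(\log D)}\delta^{-O(1)}$, which can be constructed classically within the same bound.

1. A channel $\Phi$ on $B$ such that $F\big((\mathrm{id}\otimes\Phi)(\psi_0),\psi_1\big)\ge F(\rho_0^A,\rho_1^A)-\delta$.
2. For given priors $p_0,p_1$, a measurement on $B$ that identifies the state with probability at least $\frac12\big(1+\|p_0\rho_0^B-p_1\rho_1^B\|_1\big)-\delta$.
3. Estimation of $F(\rho_0^A,\rho_1^A)$, $\|\rho_0^B-\rho_1^B\|_1$ and $\mathrm{Ent}(\rho_0^B)$ to within $\delta$, with probability at least $2/3$.

With $\delta=0$, the bounds in Parts 1 and 2 are the optima over all operations [1], [2]. Part 2 gives, in particular, bitwise decoding to within $\delta$ of optimality for binary codes with a bounded trellis, over channels with arbitrary mixed outputs. For quantum codes we have the following.

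*Corollary 1:* Let an encoder followed by noise be described by $N$ isometries $\mathbb C^D\otimes A_i'\to\mathbb C^D\otimes B_i\otimes E_i$, with all dimensions at most $D$. The memory starts in $|0\rangle$, and the $E_i$ and the final memory are discarded. Suppose that some decoder recovers $\bigotimes A_i'$ with entanglement fidelity $1-e$. Then a decoder with the complexity of Theorem 1 attains $1-4e-\delta$.

### B. Messages and Networks

Both statements will follow from a result on a more general structure.

*Definition 2:* A *message* is a finite family $(T_x)$ of operators that includes a density operator $T_0$, such that
$$T_x=T_0^{1/2}K_xT_0^{1/2},\qquad\|K_x\|\le1. \tag{1}$$
A *network* of width $w\ge2$ and depth $m\ge1$ is a binary tree of depth at most $m$, with a message of at most $w$ entries at each node. Leaf messages are explicit matrices of dimension at most $w$. At a node whose children carry $(T'_y)$ and $(T''_z)$,
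$$T_x=\sum_{y,z}c_x(y,z)\,T'_y\otimes T''_z,\qquad\sum_{y,z}|c_x(y,z)|\le w, \tag{2}$$
where the coefficients are given.

*Theorem 2:* Let $H=\sum_xh_xT_x$ be a Hermitian combination of the root entries of a network, with $\sum_x|h_x|\le w$. The following can be constructed in time $(w^m/\delta)^{O(1)}$.

1. A circuit that implements, to error $\delta$, a unitary $W$ with $\mathrm{Re}\,\mathrm{Tr}(WH)\ge\|H\|_1-\delta$.
2. If $H$ is a density operator, a number $t_1$ and a block encoding of an operator $\Omega$ with $|\mathrm{Im}\,\mathrm{Tr}(H\Omega)-\ln t_1-\mathrm{Ent}(H)|\le\delta$. The encoding has error $\delta$ and normalization $(w^m/\delta)^{O(1)}$.

Sections IV and V are devoted to this theorem.

### C. The Random-Coset Average

Consider channels $\Lambda_1,\dots,\Lambda_N$ from $\mathbb C^D$ to $\mathbb C^D\otimes B_i$, with $\dim B_i\le D$. Let $\Lambda_I$ be their composition along an interval $I$. The message of $I$ consists of the operators
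$$T_{abcd}\triangleq\frac1D\langle c|\Lambda_I(|a\rangle\langle b|)|d\rangle,\qquad T_0\triangleq\sum_{a,c}T_{aacc}. \tag{3}$$
Thus $T_0$ is the output of the interval when the incoming memory receives a uniformly random shift and phase shift. It plays the part of the coset average of [14]. By (1), it controls every boundary condition at once.

*Lemma 1:* The families (3), taken over a balanced division into intervals, form a network of width $2D^5$ and depth $\lceil\log_2N\rceil$.

Appendix I proves this lemma and derives Theorem 1 and Corollary 1 from Theorem 2.

## IV. Describing a Message by a Scalar Exponent

The classical forward recursion avoids underflow by rescaling its messages [6]. Here the correct scale is an observable. It need not commute with the message, so we record it coherently and keep track of the matrix elements between different scales.

### A. Scalings

*Definition 3:* A *scaling* of a message on $\mathcal H$ is an isometry $V$ from $\mathcal H$ into the product of $\mathcal H$ with several integer counters. Its *exponent* $S$ is the sum of the counters minus a fixed integer. Let $P_s$ be the projector on $S=s$, let $R_x\triangleq VT_xV^\dagger$ and let $\omega_k\triangleq1+|k|$. The *mantissas* are
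$$C_x\triangleq\sum_{k,s}\omega_k\,2^{-s-k/4}\,|k\rangle\otimes P_{s+k}R_xP_s, \tag{4}$$
where $|k\rangle$ is an additional output register. The *mass* and the *gain* are
$$\mu\triangleq\mathrm{Tr}(V^\dagger2^SV),\qquad\nu\triangleq\max_x\|C_x\|.$$

A small gain means that $2^S$ is never much too small for the message. A small mass means that it is seldom much too large. Observe that $C_x^\dagger C_x$ commutes with $S$.

### B. Merging and Raising

*Lemma 2:* Given scalings of the children in (2), set $V=V'\otimes V''$ and $S=S'+S''$. Then $\mu=\mu'\mu''$ and $\nu\le4w\nu'\nu''$.

Merging alone would square both parameters at every level. The next operation allows us to restore them. Let $Z\ge0$ commute with $S$, and let $\|Z\|\le2^\ell$. With $r_j(z)\triangleq(1+\mathrm iz2^{-j})^{-1}$, define
$$f_j\triangleq r_j\prod_{i<j}(1-r_i)\quad(0\le j<\ell),\qquad f_\ell\triangleq\prod_{i<\ell}(1-r_i).$$
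On the real line $|r_j|^2+|1-r_j|^2=1$, and hence $\sum_j|f_j|^2=1$. Therefore $U\triangleq\sum_j|j\rangle\otimes f_j(Z)$ is an isometry. *Raising by $Z$* replaces $V$ with $UV$ and adds the new counter $j$ to $S$.

*Lemma 3:* Let $a\triangleq1600$. Raising by $Z$ has the following effects.

1. The mass increases by at most $8\,\mathrm{Tr}(2^SZ)$.
2. The gain is multiplied by at most $a$.
3. If $Z\ge C_x^\dagger C_x$ for all $x$, then the new gain is at most $a$.

### C. Stability of the Scaling

Let $\mu_0\triangleq cw^2$, where $c$ is a sufficiently large absolute constant, and put
$$J\triangleq\lceil2\log_2\mu_0\rceil,\qquad\nu_1\triangleq4wa^22^J,\qquad\ell\triangleq\lceil\log_2(wa^2\nu_1^2)\rceil.$$

*Algorithm 1:* At each leaf take $V=1$ and $S=0$. At every other node perform the following steps, each on the scaling produced by the previous one.

1. Merge the scalings of the children.
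2. Subtract $J$ from $S$.
3. Raise by $\sum_s2^{-s}P_sR_0P_s$.
4. Raise by $\sum_xC_x^\dagger C_x$.

*Theorem 3:* At every node, Algorithm 1 produces $\mu\le\mu_0$ and $\nu\le a$.

In outline, Step 2 makes the mass small at the expense of the gain. Step 3 uses only the average $T_0$ to repair the diagonal blocks. By (1), this bounds all blocks of all entries, so that Step 4 restores the gain while adding a mass that is only logarithmic in $\mu_0$. Appendix II contains the proofs for this section.

## V. Efficient Implementation

If each level were implemented by a separate approximate circuit, the cost of precision would be multiplied across the levels. We avoid this by linearizing the whole recursion. The device goes back to Higman [18] and Valiant [19]. The transducers of Belovs *et al.* [20] serve a similar purpose in the composition of quantum algorithms.

*Definition 4:* A *formula* is a tree whose leaves are explicit matrices, or diagonal contractions with efficiently computable entries. Its gates are the adjoint, tensoring with an identity, the average of two operators, the product of two operators, and the inverse. The *weight* of a leaf, product or inverse is two plus the largest norm among its operands and its value. The other gates have weight two. The *cost* is the largest product of weights along a path from a leaf to the root.

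*Lemma 4:* Let $z$ bound the cost of a formula, the number of qubits on which it acts, and the dimensions of its explicit matrices. Then its value has a block encoding with normalization $z^{O(1)}$ and error $\epsilon$, which can be constructed in time $(z/\epsilon)^{O(1)}$.

*Lemma 5:* The operators $V$ and $C_x$ produced by Algorithm 1 have formulas with $z=w^{O(m)}$.

To complete Theorem 2, we express the sign and the logarithm of $H$ as integrals of resolvents. We add a damping term $\eta2^S$ to each resolvent, which makes it well conditioned after rescaling. Since the mass is bounded, an inverse-polynomial $\eta$ changes the result only slightly. The details, together with the proofs of both lemmas, are in Appendix III.

## VI. Design of Coset GF($q$) Codes for Channels with Quantum Memory

### A. The Channel Model

A finite-state quantum channel assigns, to each letter of a finite alphabet, a channel from $\mathbb C^D$ to $\mathbb C^D\otimes B$ with $B$ finite-dimensional. Following Kretschmann and Werner [21], we call it *forgetful* if the following holds for some $\theta<1$. For every input word of length $b$, the induced map on the memory is within $O(\theta^b)$, in diamond norm, of a map with constant output.

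We fix a *guard* letter, and a memory state $\sigma$ that is invariant under it. For a stationary Markov input $Q$ of finite order, let $I_n$ be the Holevo information of $n$ uses, starting from $\sigma$. Let $I(Q)\triangleq\liminf_nI_n/n$.

*Theorem 4:* Fix a forgetful channel, an input $Q$ and a prime power $q$. For all $0<\epsilon,\delta<1/2$ there is a code, built from coset GF($q$) codes and a quantization mapping, with the following properties.

- Its length is $N\le(\epsilon^{-1}\log_2(1/\delta))^{O(1)}$ and its rate is at least $I(Q)-\epsilon$.
- Its average error probability is at most $\delta$, for every initial memory state.
- Its encoder and decoder have size $(N/\delta)^{O(1)}$.

The subject of this theorem is the memory, and we claim nothing new for memoryless channels.

### B. Scalar Parameters Induced by Cosets and Labels

We use Arıkan's recursion [22] with random labels, as in Şaşoğlu *et al.* [23]. Polarization with quantum outputs is due to Wilde and Guha [24]. For a channel $\mathcal W:x\mapsto\rho_x$ on GF($q$), define
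$$\mathcal W^-:u\mapsto\frac1q\sum_x\rho_{u+gx}\otimes\rho_x,\qquad\mathcal W^+:x\mapsto\rho_{u+gx}\otimes\rho_x. \tag{5}$$
The label $g\ne0$ is uniformly random and is part of the output. In $\mathcal W^+$, the same holds for the coset symbol $u$.

Let $\chi$ be a nontrivial additive character, and let $\hat\rho_h\triangleq q^{-1}\sum_x\chi(hx)\rho_x$. We track
$$\Delta\triangleq\frac1{q(q-1)}\sum_{x\ne y}F(\rho_x,\rho_y),\qquad\Theta\triangleq\frac1{q-1}\sum_{h\ne0}\|\hat\rho_h\|_1.$$
The first is the channel parameter of [14, Eq. (24)], with fidelity in place of the Bhattacharyya coefficient. As in [14], the randomization makes its recursion close:
$$\Delta^+=\Delta^2,\qquad\Delta^-\le q\Delta,\qquad\Theta^-=\Theta^2,\qquad\Theta^+\le q\Theta. \tag{6}$$

*Lemma 6:* Let $I(\mathcal W)$ be the Holevo information under the uniform input. Among the $n=2^m$ channels obtained by $m$ applications of (5), a fraction of at least $I(\mathcal W)/\log q-O(n^{-\beta})$ satisfies $\Delta\le2^{-n^\beta}$. Both $\beta>0$ and the implied constant depend only on $q$.

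The proof follows the two-stage pattern of Guruswami and Xia [25]. Since the bound does not involve the output dimension, we can apply it to long frames separated by guard intervals [21]. Coding across frames was used for classical hidden Markov models in [26]. Theorem 2 then supplies the decoder. Appendix IV proves (6), Lemma 6 and Theorem 4.

## VII. Comparison with Other Methods

General algorithms for fidelity [27], trace distance [28] and Uhlmann transformations [29] have costs that are polynomial in the rank or in a condition number. For the states of Theorem 1, these quantities are typically exponential in $N$.

The decoder of [12] is polynomial in the trellis size, and is much faster than ours where it applies. It requires pure outputs, a memoryless channel and a classical linear code. Theorem 1 and Corollary 1 remove these three restrictions.

The coding theorem of [21] gives no efficient decoder. A scheme with guard intervals needs frames of length of order at least $1/\epsilon$, so generic processing of even one frame is exponential in $1/\epsilon$. Theorem 4 reduces this to a polynomial.

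## VIII. Conclusion

### A. Suggestions for Further Research

1. **Growing bond dimension.** For $D=\mathrm{poly}(N)$ our circuits are quasi-polynomial. We do not know whether size $\mathrm{poly}(N,D)$ is possible.
2. **Accuracy and exponents.** Our dependence on $1/\delta$ is polynomial rather than logarithmic, and our exponents are too large for practical use.
3. **Classical algorithms.** We have not determined the classical complexity of Part 3 of Theorem 1.

### B. Concluding Remarks

Bounded memory makes optimal detection tractable for quantum receivers, as it does for classical ones. The messages themselves are too large to store. One coherent exponent, derived from their symmetrized average, nevertheless suffices to compute with them.

## Appendix I. Proofs for Section III

### A. Proof of Lemma 1

The operator $\sum|a,c\rangle\langle b,d|\otimes T_{abcd}$ is the Choi state of $\Lambda_I$. It is positive and has unit trace. Hence $T_0$ is a density operator, and $T_{abcd}=T_{aacc}^{1/2}KT_{bbdd}^{1/2}$ for a contraction $K$. Since $T_{aacc}\le T_0$, we have $T_{aacc}^{1/2}=T_0^{1/2}K'$ for a contraction $K'$. This gives (1).

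For adjacent intervals,
$$T_{abcd}=D\sum_{e,f}T'_{abef}\otimes T''_{efcd}.$$
The coefficients sum to $D^3$, and to $D^5$ in the case of $T_0$. There are $D^4+1$ entries. $\square$

### B. Proof of Theorem 1

Add to the memory a bit that selects between the two sequences of isometries, and trace out each $A_i$. Lemma 1 gives a network with $w^m=N^{O(\log D)}$. Each operator $\mathrm{Tr}_A|\psi_i\rangle\langle\psi_j|$ is $2D$ times a root entry. We rescale $\delta$ by constants where needed.

For Part 1, first append a site, held by the receiver, to obtain $\psi_i'=\psi_i\otimes|i\rangle$. Let $T=\mathrm{Tr}_A|\psi_1'\rangle\langle\psi_0'|$ and $H=T+T^\dagger$. By Uhlmann's theorem, $\|T\|_1=F\triangleq F(\rho_0^A,\rho_1^A)$. The appended site makes $H$ block off-diagonal, so $\|H\|_1=2F$. Theorem 2 gives
$$\mathrm{Re}\langle\psi_1'|W|\psi_0'\rangle+\mathrm{Re}\langle\psi_0'|W|\psi_1'\rangle\ge2F-\delta.$$
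Each term is at most $F$, so the first is at least $F-\delta$. The channel $\Phi$ appends $|0\rangle$, applies $W$ and discards the appended site.

For Part 2, take $H=p_0\rho_0^B-p_1\rho_1^B$. The Hadamard test of $W$ has Kraus operators $(1\pm W)/2$. It succeeds with probability $\frac12(1+\mathrm{Re}\,\mathrm{Tr}\,WH)$.

For Part 3, observe that $\mathrm{Re}\,\mathrm{Tr}\,WH$ is within $\delta$ of $\|H\|_1$ in both cases above. The states $\psi_i$ can be prepared from their isometries. Hadamard tests therefore estimate this trace, and also $\mathrm{Tr}(\rho_0^B\Omega)$, within the stated number of gates. $\square$

### C. Proof of Corollary 1

We use the decoupling argument of [30]. Feed in half of a maximally entangled state $\phi$, with reference $R$. The result is an MPS $\psi_0$ on $RBE$, where $E$ includes the final memory as an extra site.

Dilate the assumed decoder to an isometry. Its output has a component $\phi\otimes\xi$ of squared norm $1-e$. In the metric $\sqrt{1-F^2}$, the state $\rho^{RE}$ is therefore within $\sqrt e$ of $\rho^R\otimes\tau^E$ for some state $\tau$. Then $\rho^E$ is within $\sqrt e$ of $\tau^E$, and so
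$$F(\rho^{RE},\rho^R\otimes\rho^E)^2\ge1-4e.$$
The state $\psi_1=\phi^{RR'}\otimes\psi_0^{\tilde R\tilde BE}$ is an MPS of dimension $D^{O(1)}$ that purifies $\rho^R\otimes\rho^E$. Pad $B$ to the size of $R'\tilde R\tilde B$, apply Part 1 of Theorem 1 with $A=RE$, and keep $R'$. The entanglement fidelity is at least $1-4e-2\delta$. Halving $\delta$ gives the claim. $\square$

## Appendix II. Proofs for Section IV

### A. Proof of Lemma 2

The claim on the mass is immediate. Define
$$M|k,l\rangle\triangleq\frac{\omega_{k+l}}{\omega_k\omega_l}|k+l\rangle.$$
The factor $2^{-s-k/4}$ in (4) is multiplicative, so
$$C_x=\sum_{y,z}c_x(y,z)\,(M\otimes1)(C'_y\otimes C''_z). \tag{7}$$
The rows of $M$ have disjoint supports, and $\omega_{k+l}\le\omega_k+\omega_l$. Therefore
$$\|M\|^2\le\sup_n\sum_k(\omega_k^{-1}+\omega_{n-k}^{-1})^2\le4\sum_k\omega_k^{-2}<16.\qquad\square$$

### B. Proof of Lemma 3

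We first show that for $0\le z\le2^\ell$,
$$z|f_j(z)|^2\le2^j,\qquad\sum_j2^j|f_j(z)|^2\le1+8z. \tag{8}$$
The first inequality follows from $|f_j|\le|r_j|$ when $j<\ell$, and from $z\le2^\ell$ when $j=\ell$.

For the second, the term $j=0$ is at most one. For $j\ge1$ we have $|f_j|\le|1-r_{j-1}|\le\min(1,2z2^{-j})$. The terms with $2^j\le2z$ thus sum to at most $4z$, and so do the remaining terms.

The new mass is $\mathrm{Tr}\big(V^\dagger2^S\sum_j2^j|f_j|^2(Z)\,V\big)$. Part 1 follows from (8), because $2^SZ\ge0$ and $VV^\dagger\le1$.

Now define $Y_n|k\rangle\triangleq(\omega_{k+n}/\omega_k)|k+n\rangle$, so that $\|Y_{i-j}\|\le\omega_i\omega_j$. In the block $(i,j)$ of the new counter, the indices $s$ and $k$ of (4) become $s+j$ and $k+i-j$. The new mantissa is therefore
$$\sum_{i,j}2^{-i/4-3j/4}\;|i\rangle\langle j|\otimes\big(Y_{i-j}\otimes f_i(Z)\big)\,C_x\,f_j(Z)^\dagger. \tag{9}$$
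We always have $\|C_xf_j(Z)^\dagger\|\le\nu$. If $Z\ge C_x^\dagger C_x$, then (8) also gives $\|C_xf_j(Z)^\dagger\|\le2^{j/2}$. Parts 2 and 3 now follow from
$$\Big(\sum_{i\ge0}\omega_i2^{-i/4}\Big)^2=(1-2^{-1/4})^{-4}<a.\qquad\square$$

### C. Proof of Theorem 3

At a leaf, $\mu\le w$ and $\nu\le1$. Assume the claim for the children of a node. After Steps 1 and 2, Lemma 2 gives $\mu\le1$ and $\nu\le\nu_1$.

**Step 3.** Here $Z=(\langle0|\otimes1)C_0$, so $\|Z\|\le\nu_1\le2^\ell$. Also $\mathrm{Tr}(2^SZ)=\mathrm{Tr}\,R_0=1$. By Lemma 3, the step ends with $\mu\le9$ and $\nu\le a\nu_1$. Marking the new operators by a tilde, we have
$$\|\tilde P_s\tilde R_0\tilde P_s\|=\|\tilde P_sUR_0^{1/2}\|^2\le\sum_j\|f_j(Z)P_{s-j}R_0^{1/2}\|^2\le\sum_j2^{s-j}\|f_j(Z)Zf_j(Z)^\dagger\|.$$
By (8), the last sum is at most $(\ell+1)2^s$. Dropping the tildes, the scaling after Step 3 satisfies
$$\|P_sR_0^{1/2}\|^2\le(\ell+1)2^s. \tag{10}$$

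**Step 4.** Let $p_s\triangleq\mathrm{Tr}(P_sR_0)=\|P_sR_0^{1/2}\|_2^2$, so that $\sum_sp_s=1$. By (1), $R_x=R_0^{1/2}KR_0^{1/2}$ for a contraction $K$. We bound one outer factor by (10) and the other in Hilbert–Schmidt norm, and obtain
$$\|P_{s+k}R_xP_s\|_2^2\le(\ell+1)\min\{2^{s+k}p_s,\;2^sp_{s+k}\}.$$
Using the first bound for $k\le0$ and the second for $k>0$,
$$\mathrm{Tr}(2^SC_x^\dagger C_x)=\sum_{k,s}\omega_k^22^{-s-k/2}\|P_{s+k}R_xP_s\|_2^2\le(\ell+1)\sum_k\omega_k^22^{-|k|/2}\le140(\ell+1).$$
The operator $\sum_xC_x^\dagger C_x$ has norm at most $wa^2\nu_1^2\le2^\ell$. Lemma 3 thus applies, and the step ends with $\nu\le a$ and
$$\mu\le9+1120\,w(\ell+1).$$
Finally, $\ell=O(\log c+\log w)$. The right-hand side is therefore at most $cw^2$ for all $w\ge2$, once $c$ is large enough. $\square$

## Appendix III. Proofs for Section V

### A. Proof of Lemma 4

We write the value of each subformula as $T=u^\dagger L^{-1}v$, where $u$ and $v$ are isometries. We show by induction that a subformula of cost $\Gamma$ satisfies
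$$\|L^{-1}v\|,\ \|u^\dagger L^{-1}\|\le\Gamma^2,\qquad\|L^{-1}\|\le\Gamma^4. \tag{11}$$

For a leaf, take
$$L=\begin{pmatrix}1&-T\\0&1\end{pmatrix},\qquad u=\binom10,\qquad v=\binom01.$$
For an adjoint, replace $L$ with $L^\dagger$ and exchange $u$ and $v$. Tensoring with an identity is applied to all three operators. For an average, take $L_1\oplus L_2$ and stack the isometries with a factor $1/\sqrt2$. In these cases (11) is immediate.

In the remaining two cases, let the operands have cost at most $\Gamma$, and let the gate have weight $2+\tau$. For a product $T_1T_2$, take $u=\binom{u_1}0$, $v=\binom0{v_2}$ and
$$L=\begin{pmatrix}L_1&-v_1u_2^\dagger\\0&L_2\end{pmatrix},\qquad L^{-1}=\begin{pmatrix}L_1^{-1}&L_1^{-1}v_1u_2^\dagger L_2^{-1}\\0&L_2^{-1}\end{pmatrix}.$$
The blocks of $L^{-1}v$ are $L_1^{-1}v_1T_2$ and $L_2^{-1}v_2$, so its norm is at most $(1+\tau)\Gamma^2$. The same holds for $u^\dagger L^{-1}$, and $\|L^{-1}\|\le2\Gamma^4$.

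For an inverse $T_1^{-1}$, take $u=\binom01$, $v=-u$ and
$$L=\begin{pmatrix}L_1&v_1\\u_1^\dagger&0\end{pmatrix},\qquad L^{-1}=\begin{pmatrix}L_1^{-1}&0\\0&0\end{pmatrix}-\binom{L_1^{-1}v_1}{-1}T_1^{-1}\begin{pmatrix}u_1^\dagger L_1^{-1}&-1\end{pmatrix}.$$
The corresponding bounds are $2\tau\Gamma^2$ and $(1+2\tau)\Gamma^4$. This proves (11).

The formula has depth $d\le\log_2z$. Its leaves have block encodings with polynomial size and normalization. At each gate, the new $u$ and $v$ are linear in the old isometries. The new $L$ is linear in the old matrices $L_i$, apart from blocks built from at most two isometries. Hence $L$, $u$ and $v$ have block encodings whose sizes and normalizations exceed those of the leaves by a factor $2^{O(d)}z^{O(1)}$. Direct sums are embedded in qubit registers, with $L$ extended by the identity.

We now invert $L$ once, as in Section II-B. By (11), inverse-polynomial precision in the leaves suffices. $\square$

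### B. Proof of Lemma 5

There are $O(2^m)$ counters, each with range $\ell+1=O(\log w)$. We may thus restrict the index in (4) to $|k|=O(2^m\log w)$. With this restriction, $M$ and $Y_n$ are explicit matrices of dimension $w^{O(m)}$.

One pass of Algorithm 1 consists of (7), a multiplication by $2^J$, and two applications of (9) and of $V\mapsto UV$. Its linear combinations have $w^{O(1)}$ terms. We form each one by multiplying the terms by scalars and taking a balanced tree of averages. Each $f_j(Z)$ is a product of at most $\ell+1$ contractions.

All norms that occur are $w^{O(1)}$. A path through one pass therefore meets $O(1)$ gates of weight $w^{O(1)}$, and $O(\log w)$ gates of bounded weight. Each level multiplies the cost by $w^{O(1)}$. $\square$

### C. Proof of Theorem 2

We use the scaling at the root. By (1), $\|H\|_1\le w$. The dimension of the underlying space is at most $d\triangleq w^{2^m}$. Set
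$$\epsilon=\delta/5,\qquad t_0=\frac{\epsilon^2}{2d},\qquad t_1=\frac{w^2}\epsilon,\qquad\lambda=\ln\frac{t_1}{t_0},\qquad\eta=\frac{\epsilon^2}{\mu_0\lambda^2}.$$
Both $\lambda$ and $1/\eta$ are $(w^m/\delta)^{O(1)}$. Define
$$G_\pm(t)\triangleq\big(VHV^\dagger\mp\mathrm i(t+\eta2^S)\big)^{-1},\qquad\Omega\triangleq\int_{t_0}^{t_1}V^\dagger G_+(t)V\,dt.$$

**Implementation of $\Omega$.** Let $E\triangleq2^{-S/2}VHV^\dagger2^{-S/2}$, and let
$$\langle e|\triangleq\tfrac12\langle0|+\sum_{k>0}2^{-k/4}\omega_k^{-1}\langle k|.$$
This vector has norm less than one. Since $E$ is Hermitian, (4) gives $E=E_++E_+^\dagger$, where $E_+=(\langle e|\otimes1)\sum_xh_xC_x$. Thus $\|E\|\le2aw$, and $E$ has a formula of cost $w^{O(m)}$.

Define the diagonal contractions $\gamma_1=(2^S/(2^S+t))^{1/2}$ and $\gamma_2=(t/(2^S+t))^{1/2}$. Then
$$tG_+(t)=\gamma_2\big[\gamma_1E\gamma_1-\mathrm i(\eta\gamma_1^2+\gamma_2^2)\big]^{-1}\gamma_2. \tag{12}$$
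The inverse has norm at most $1/\eta$, because $\gamma_1E\gamma_1$ is Hermitian and $\eta\gamma_1^2+\gamma_2^2\ge\eta$.

Since $\|G_+(t)\|\le1/t$, the derivative of $tG_+(t)$ with respect to $\ln t$ has norm at most two. A Riemann sum with $\lceil2\lambda^2/\epsilon\rceil$ points, equally spaced in $\ln t$, therefore approximates $\Omega$ to within $\epsilon$. We hold the grid point in a register. The sum is then $\lambda$ times (12), compressed by $V$ and by the uniform vector of that register. This is a formula with $z=(w^m/\delta)^{O(1)}$, and Lemma 4 applies.

**The effect of the damping.** Let $\Xi=t+\eta2^S$. The operator $\Xi^{1/2}G_\pm\Xi^{1/2}$ is the inverse of a Hermitian operator plus $\mp\mathrm i$, so it is a contraction. Hence $\|G_\pm(\eta2^S)^{1/2}\|\le t^{-1/2}$. The resolvent identity gives
$$V^\dagger G_\pm V-(H\mp\mathrm it)^{-1}=\pm\mathrm i\,V^\dagger G_\pm\,\eta2^S\,V(H\mp\mathrm it)^{-1}.$$
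We have $\|2^{S/2}V\|_2^2\le\mu_0$ by Theorem 3, and $\|(H\mp\mathrm it)^{-1}|H|^{1/2}\|\le t^{-1/2}$. Therefore
$$\big\|\big(V^\dagger G_\pm V-(H\mp\mathrm it)^{-1}\big)|H|^{1/2}\big\|_2\le\sqrt{\eta\mu_0}/t.$$
Let $\xi(x)\triangleq\int_{t_0}^{t_1}(x-\mathrm it)^{-1}dt$. Integrating, and using $G_-=G_+^\dagger$, we obtain
$$\|(\Omega-\xi(H))|H|^{1/2}\|_2\le\epsilon,\qquad\|(\Omega-\xi(H))^\dagger|H|^{1/2}\|_2\le\epsilon. \tag{13}$$

**Part 1.** For $x\ne0$ we have $\mathrm{Re}\,\xi(x)=\arctan(t_1/x)-\arctan(t_0/x)$. Thus
$$|\mathrm{Re}\,\xi(x)-\tfrac\pi2\mathrm{sgn}\,x|\le|x|/t_1+\sqrt{2t_0/|x|}.$$
Let $X=(\Omega+\Omega^\dagger)/2$. Together with (13), this gives
$$\|(X-\tfrac\pi2\mathrm{sgn}\,H)|H|^{1/2}\|_2\le\epsilon+w^{3/2}/t_1+\sqrt{2t_0d}\le3\epsilon.$$
We take $W\triangleq-\mathrm ie^{\mathrm iX}$, which is implemented as in Section II-B. Let $\varphi_j$ be an orthonormal eigenbasis of the support of $H$, with eigenvalues $x_j$ of signs $\sigma_j$. Since $-\mathrm ie^{\mathrm i\sigma_j\pi/2}=\sigma_j$, we have $\|(W-\sigma_j)\varphi_j\|\le\|(X-\frac\pi2\sigma_j)\varphi_j\|$. Hence
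$$\|H\|_1-\mathrm{Re}\,\mathrm{Tr}\,WH=\tfrac12\sum_j|x_j|\,\|(W-\sigma_j)\varphi_j\|^2\le\tfrac92\epsilon^2\le\delta.$$

**Part 2.** For $0<x\le1$,
$$\mathrm{Im}\,\xi(x)=\ln t_1-\ln x+\tfrac12\ln(1+x^2/t_1^2)-\tfrac12\ln(1+t_0^2/x^2).$$
The last two terms are at most $t_1^{-2}$ and $t_0/x$ in absolute value. Thus $\mathrm{Im}\,\mathrm{Tr}\,H\xi(H)$ is within $t_1^{-2}+t_0d\le\epsilon$ of $\ln t_1+\mathrm{Ent}(H)$. By (13) and the Cauchy–Schwarz inequality, $|\mathrm{Tr}\,H(\Omega-\xi(H))|\le\epsilon$. $\square$

## Appendix IV. Proofs for Section VI

### A. Proof of (6)

For $x\ne y$, the pair $(u+gx,u+gy)$ is uniform over pairs of distinct elements. The fidelity between the outputs of $\mathcal W^+$ at $x$ and $y$ is therefore $\Delta\cdot F(\rho_x,\rho_y)$. This gives $\Delta^+=\Delta^2$.

For fixed $g$, the fidelity between the outputs of $\mathcal W^-$ at $u\ne u'$ is at most
$$\frac1q\sum_{x,y}F(\rho_{u+gx},\rho_{u'+gy})F(\rho_x,\rho_y).$$
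The terms with $x=y$ average to $\Delta$ over $u\ne u'$. The others contribute at most $(q-1)\Delta$.

For fixed $g$, the $h$th Fourier coefficient of $\mathcal W^-$ is $\hat\rho_h\otimes\hat\rho_{-gh}$. Averaging its norm over $g$ and $h$ gives $\Theta^2$.

For fixed $u$ and $g$, the $h$th coefficient of $\mathcal W^+$ is $\sum_k\chi(-ku)\hat\rho_k\otimes\hat\rho_{h-gk}$. Separating $k=0$, its norm is at most $\|\hat\rho_h\|_1+(q-1)\Theta$. $\square$

### B. Proof of Lemma 6

We need two relations between the parameters. First, $\|\rho_x-\hat\rho_0\|_1\le q\Theta$, so the Alicki–Fannes bound gives $I(\mathcal W)=O(\sqrt\Theta)$. Second, $\hat\rho_h=q^{-1}\sum_x\chi(hx)(\rho_x-\rho_0)$ for $h\ne0$. Some $x$ thus has $\|\rho_x-\rho_0\|_1\ge\Theta$, and so $\Delta\le1-\Theta^2/(4q^2)$.

Choose $\alpha$ and $\tau$ with $q^\alpha=5/4$ and $\tau^\alpha=1/4$, and let
$$\varphi\triangleq\min\{1,(\Delta/\tau)^\alpha,(\Theta/\tau)^\alpha\}.$$
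Apply (5) with independent uniform signs. If $\varphi<1$, then by (6) one step multiplies $\varphi$ by at most $3/4$ in expectation. As $\varphi\le1$ always, it is a supermartingale.

If $\varphi=1$, then $\Delta\le1-\tau^2/(4q^2)$. A constant number $k\ge1$ of plus steps then brings $\varphi$ below $1/2$. In both cases, $k$ steps multiply $\varphi$ by at most $1-2^{-k-1}$ in expectation.

By Markov's inequality there is a $\gamma>0$ such that, after $m_1$ steps, $\min(\Delta,\Theta)\le2^{-\gamma m_1}$ except with probability $O(2^{-\gamma m_1})$. By the chain rule, $I$ is a martingale bounded by $\log q$. Since $I=O(\sqrt\Theta)$,
$$\Pr[\Delta\le2^{-\gamma m_1}]\ge I(\mathcal W)/\log q-O(2^{-\gamma m_1/2}).$$

For large $m$, write $m=m_1+m_2$, with both terms proportional to $m$ and $q^{m_2}2^{-\gamma m_1}\le1/2$. Consider $q^r\Delta$, where $r$ is the number of remaining steps. A minus step does not increase it, and a plus step reduces it to at most its square. At least $m_2/4$ of the last $m_2$ steps are plus steps, except with probability $e^{-m_2/8}$. When both events occur, the final $\Delta$ is at most $2^{-2^{m_2/4}}$. Small $m$ is absorbed in the implied constant. $\square$

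### C. Proof of Theorem 4

**The rate of a frame.** In $2n$ channel uses, discard the $O(\log n)$ outputs that follow the midpoint. This changes the Holevo information by $O(\log n)$. By forgetfulness, the remaining output for each input is within $n^{-2}$ of a product of two states. One is the output of the first half. The other is a marginal of the output of the second half, started from $\sigma$.

Continuity, subadditivity and stationarity give $I_{2n}\le2I_n+O(\log n)$. Iterating, we obtain
$$I_n\ge nI(Q)-O(\log n). \tag{14}$$

**The code.** Let $n$ be a power of two. We send $n$ frames of $n$ letters. Each frame is preceded by $b=O(\log(n/\delta))$ guard letters, whose outputs are discarded. Up to an error of $\delta/4$, the frames are independent and start from $\sigma$.

Let $r=\lceil3\log_qn\rceil$. Each letter is produced from $r$ uniform GF($q$) digits by a quantization mapping [14, Def. 2]. The mapping approximates, to within $O(q^{-r})$, the conditional law under $Q$ given the preceding letters of the frame. By continuity, a frame carries Holevo information $I_n-O(1)$.

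For $j=1,\dots,rn$, let $\mathcal W_j$ be the channel from the $j$th digit of a frame to its output and its earlier digits. By the chain rule, $\sum_jI(\mathcal W_j)\ge I_n-O(1)$.

For each $j$ we encode across the frames recursively. The inputs $u'$ and $u''$ of the two half-length encoders are
$$u'_i=u_{2i-1}+g_iu_{2i},\qquad u''_i=u_{2i},$$
with independent uniform nonzero labels $g_i$. Given the labels and the earlier symbols, the successive symbols see the channels of Lemma 6. Those with $\Delta\le2^{-n^\beta}$ carry data. The others are uniform, known to the receiver, and define the coset. By (14) and Lemma 6, the rate is at least
$$I(Q)-O(b/n+n^{-\beta}\log n).$$

**The tests.** We decode the data symbols in order, for $j=1,\dots,rn$. Fix the labels and all earlier symbols, and let $\rho_x$ be the output when the current symbol is $x$, averaged over the later ones.

Within a frame, the output given the $j$th and earlier digits is generated by explicit channels with a memory of constant dimension. This memory holds the value of the $j$th digit, the state of the Markov input and the memory of the channel. Lemma 1 therefore applies. Across frames the states combine by (5), with $g$ fixed, and with $u$ fixed in the plus steps. At these nodes we take as a message the $q$ states divided by $q$, together with their sum. We obtain a network of constant width and depth $2\log_2n$.

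For each $x$ in turn, apply Theorem 2 with accuracy $\delta'$ to $H_x=\rho_x-\sum_{y\ne x}\rho_y$, and perform the Hadamard test. The decoder selects the unique $x$ whose test is positive. On an undisturbed output with a uniform current symbol, test $x$ errs with probability
$$\frac{q-\mathrm{Re}\,\mathrm{Tr}\,WH_x}{2q}\le\frac1q\sum_{y\ne x}F(\rho_x,\rho_y)+\delta'.$$
Averaged over the labels and the earlier symbols, this is at most $p\triangleq q2^{-n^\beta}+\delta'$.

**The error probability.** Fix all labels and symbols, and let $\rho$ be the output. Let $K_1,\dots,K_T$ be the Kraus operators of the correct outcomes, where $T\le qrn^2$. Each has the form $(1\pm W)/2$, so $1-K_t$ is the Kraus operator of the wrong outcome. Since the $K_t$ are contractions, telescoping gives
$$1-\|K_T\cdots K_1\rho^{1/2}\|_2^2\le2\sum_t\|(1-K_t)\rho^{1/2}\|_2.$$
By Jensen's inequality, the average failure probability is at most $2T\sqrt p$. The implementation of the unitaries adds $O(T\delta')$.

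We take $n$ to be a sufficiently large power of $\epsilon^{-1}\log_2(1/\delta)$, rounded to a power of two, and $\delta'$ a sufficiently small multiple of $(\delta/T)^2$. The rate is then at least $I(Q)-\epsilon$, and the average error with independent frames is at most $\delta/2$. Some fixed choice of labels and cosets attains this average. Including the error from the guard intervals, the total is less than $\delta$. The encoder and each of the $T$ tests have size $(n/\delta)^{O(1)}$. $\square$
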